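\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}

\def\a{\mathbf a}\def\t{\mathbf t}\def\s{\mathbf s}
\def\al{\alpha}\def\de{\delta}\def\ka{\kappa}\def\La{\Lambda}\def\Ga{\Gamma}
\def\hb{\hbar}\def\ov{\overline}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\Pn{\mathbb P^{n-1}}
\def\bC{\mathbf C}\def\bF{\mathbf F}\def\bG{\mathbf G}\def\bI{\mathbf I}
\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bS{\mathbf S}\def\bT{\mathbf T}\def\bU{\mathbf U}
\def\cA{\mathcal A}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}\def\V{\dot{\mathcal V}}
\def\m{\mathfrak m}
\def\ev{\mathrm{ev}}\def\GW{\mathrm{GW}}\def\tr{\operatorname{tr}}

\begin{document}

\title{Mirror Symmetry for Stable Quotients Invariants\\ in Arbitrary Multi-Degree}
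\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper and Zinger expressed the stable quotients $J$-function of $\Pn$, twisted by
$\bigoplus\mathcal O(a_k)$, as a ratio of two hypergeometric series when $\sum|a_k|\le n$.
We give a formula with no restriction on the degrees: run the first-order recursion that defines
the hypergeometric series, and discard the polynomial part at each step.
The same operator gives the genus~0 twisted invariants with any number of marked points and
descendants. A variant gives the Gromov-Witten invariants with no mirror transform.
The stable quotients recursion turns out to be free of cancellations.
We use this to list exactly the cases in which the two $J$-functions agree.
We also show that the equivariant stable quotients series converge in an explicit disk,
even when the hypergeometric series diverges. In that case, for positive weights, the disk is optimal,
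and its boundary passes through a point of the discriminant of the mirror.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Mirror formulas describe the genus~0 curve counts of a projective complete intersection
by a hypergeometric series. In Gromov-Witten theory, they involve a change of variables.
For a Calabi-Yau target this is one power series; for a target of general type it is
a transformation in several variables, preceded by a Birkhoff factorization.
Cooper and Zinger~\cite{CZ} showed that no change of variables is needed for the stable quotients
invariants of~\cite{MOP} in the Fano and Calabi-Yau cases.
In this paper, we treat all multi-degrees.\\

\noindent
Let $\ov Q_{0,m}(\Pn,d)$ be the moduli space of stable quotients, with evaluation maps~$\ev_i$,
cotangent classes~$\psi_i$, universal curve~$\pi$, sections~$\sigma_i$, and universal
subsheaf~$\mathcal S$. For a tuple $\a=(a_1,\ldots,a_l)$ of nonzero integers, let
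$$|\a|=\sum_k|a_k|,\qquad \a^{\a}=\prod_ka_k^{|a_k|},\qquad \ka=|\a|-n,$$
and let $\ell^+$ and $\ell^-$ be the numbers of its positive and negative entries.
Following~\cite{CZ}, define
\begin{gather*}
\V^{(d)}=\bigoplus_{a_k>0}R^0\pi_*\big(\mathcal S^{*a_k}(-\sigma_1)\big)\oplus
\bigoplus_{a_k<0}R^1\pi_*\big(\mathcal S^{*a_k}(-\sigma_1)\big),\\
Z_{n;\a}=1+\sum_{d=1}^{\infty}q^d\,\ev_{1*}\bigg[\frac{e(\V^{(d)})}{\hb-\psi_1}\bigg]
\in H^*(\Pn)[[\hb^{-1},q]],
\end{gather*}
with the pushforward taken from $\ov Q_{0,2}(\Pn,d)$.
The same definition with stable maps gives the Gromov-Witten $J$-function~$Z^{\GW}_{n;\a}$.\\

\noindent
Let
\begin{equation}\label{A_e}
A(x,\hb)=\prod_{a_k>0}\prod_{r=1}^{a_k}(a_kx+r\hb)\prod_{a_k<0}\prod_{r=0}^{-a_k-1}(a_kx-r\hb),
\qquad
\bS f(x,\hb)=\frac{A(x,\hb)}{(x+\hb)^n}\,f(x+\hb,\hb).
\end{equation}
The hypergeometric series of mirror symmetry is $Y_{n;\a}=\sum_{d\ge0}q^d\,\bS^d(1)$.
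For a rational function $f(x,\hb)$, let $[f]_+$ be its polynomial part with respect to~$\hb$
and $[f]_-=f-[f]_+$. If $\ka\le0$, then $I_{n;\a}=[Y_{n;\a}]_+$ depends on~$q$ only, and
\cite[Theorem~1]{CZ} states that $Z_{n;\a}=Y_{n;\a}/I_{n;\a}$.
If $\ka>0$, $Y_{n;\a}$ in general contains arbitrarily high powers of~$\hb$. Define
$$\bT f=[\bS f]_-\,.$$

\begin{thm}\label{main_thm}
For all $n\in\Z^+$ and all tuples $\a$ of nonzero integers,
$$Z_{n;\a}=\sum_{d=0}^{\infty}q^d\,\bT^d(1)\in H^*(\Pn)[[\hb^{-1},q]].$$
\end{thm}

\noindent
The right-hand side is computed with rational functions of $x$ and~$\hb$.
Only at the end is it expanded at $\hb=\infty$ and $x$ taken to be the hyperplane class.
Substituting $\bT=\bS-[\bS\,\cdot\,]_+$ gives
$$Z_{n;\a}=\sum_{k\ge0}(-1)^k\!\!\sum_{d_0\ge0;\ d_1,\ldots,d_k\ge1}\!\!q^{d_0+\ldots+d_k}\,
\bS^{d_0}\Big[\bS^{d_1}\big[\cdots[\bS^{d_k}1]_+\cdots\big]_+\Big]_+ .$$
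If $\ka\le0$, every bracket is a constant and the sum is $Y_{n;\a}/I_{n;\a}$.
For the sextic threefold, which has $\ka=1$, we obtain
$$Z_{5;(6)}\equiv1+16344\,\frac{q\,x^2}{\hb}+411155028\,\frac{q^2x^3}{\hb}\pmod{x^4}.$$

\noindent
The Gromov-Witten $J$-function satisfies a nonlinear version of this recursion.
Let $[f]_{\le-2}=\hb^{-1}[\hb f]_-$.

\begin{thm}\label{GW_thm}
For all $n$ and $\a$, $Z^{\GW}_{n;\a}$ is the image of the unique series $J=1+O(q)$ with
\begin{equation}\label{GW_e}
\log J=\sum_{k=1}^{\infty}\frac1k\bigg[\Big(\frac{q\,\bS J}{J}\Big)^{k}\bigg]_{\le-2}.
\end{equation}
\end{thm}

\begin{crl}\label{comp_crl}
The series $Z_{n;\a}$ and $Z_{n;\a}^{\GW}$ are different if and only if $\ell^+<n$ and
$$\ell^-\le\ka d+1\le n-1\qquad\text{for some}\quad d\in\Z^+.$$
\end{crl}

\noindent
Equation~\eqref{GW_e} gives each coefficient of~$J$ directly in terms of the preceding ones.
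For the quintic, it yields $575$ and $975375/4$ as the coefficients of $qx^2/\hb^2$ and
$q^2x^2/\hb^2$, in agreement with \cite[Table~1]{CZ}.\\

\noindent
Theorems~\ref{main_thm} and~\ref{GW_thm} are special cases of Theorem~\ref{equiv_thm} below.
That theorem is equivariant and allows any number of marked points, with descendants at all of them.
Its stable quotients part is a finite sum over trees, and it extends to toric manifolds and Grassmannians.\\

\noindent
Although $\bT$ is defined by a subtraction, it preserves a cone of positive functions.
By Section~\ref{pos_sec}, for $d\ge1$
$$\bT^d(1)=(\a^{\a})^d\sum_{m\ge1}\ \sum_{r_1,\ldots,r_m\ge1}p_{r_1\ldots r_m}
\frac{x^{\ka d+m}}{(x+r_1\hb)\cdots(x+r_m\hb)},\qquad p_{r_1\ldots r_m}\ge0,\quad\sum p_{r_1\ldots r_m}\le1.$$
The factorial growth of the coefficients of~$Y_{n;\a}$ for $\ka>0$ has thus disappeared.
With equivariant weights $\al_1,\ldots,\al_n$, we show in Theorem~\ref{conv_thm} that the
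stable quotients series with any fixed insertions converge for
$$|q|<\sup_{\rho>\max|\al_k|}\frac{(\rho-|\al_1|)\cdots(\rho-|\al_n|)}{|\a^{\a}|\,\rho^{|\a|}}\,.$$
For $\ka>0$ and positive weights, this is the exact radius of convergence of the $J$-function.\\

\noindent
The closest earlier results are the following.
Ciocan-Fontanine and Kim~\cite{CK1} proved that the stable quotients $J$-function of any GIT target arises
from a Birkhoff factorization of its $I$-function, and made this explicit for semi-positive targets.
Their big $I$-functions~\cite{CK2}, Givental's reconstruction~\cite{Gi2}, and Zhou's
wall-crossing~\cite{Zh} determine the invariants considered here implicitly.
One has to carry out a matrix factorization and invert a mirror map, as in~\cite{CG,Ir2}.
We take our geometric input from~\cite{CK2}; our contribution is the explicit solution
of these two problems and what follows from it.
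Zinger obtained closed multi-point formulas for $\ka\le0$ in~\cite{Z1,Z2}.
For two marked points and hypersurfaces of any degree, Jinzenji~\cite{Ji} gave iterated residue
formulas on a toric compactification; $\psi$-classes are included in~\cite{JM}.
Writing each $[\,\cdot\,]_-$ in Theorem~\ref{main_thm} as a Cauchy integral produces residues of that shape.
The operator~$\bS$ is a shift operator in the sense of~\cite{Ir3}, and solving a factorization
problem by iterated projections goes back to Baxter~\cite{Ba}.
Iritani~\cite{Ir1} proved convergence of twisted quantum cohomology beyond the nef case,
without determining the radius.
Positivity of the mirror map in the Calabi-Yau case is studied in~\cite{KR}.
All our results concern genus~0 and insertions from the ambient space.\\

\noindent
The equivariant statements are given in Section~\ref{equiv_sec}.
Section~\ref{alg_sec} contains the formal part of the argument, and Section~\ref{pf_sec} combines it
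with~\cite{CK2}. Corollary~\ref{comp_crl} is proved in Section~\ref{pos_sec}, and convergence in
Section~\ref{conv_sec}.

\section{Equivariant mirror theorem}
\label{equiv_sec}

\noindent
In this section, we state the two main theorems in their full form.
For the standard action of $(\C^*)^n$ on~$\Pn$, let
$$R=\Q[\al_1,\ldots,\al_n],\qquad B(x)=\prod_{k=1}^n(x-\al_k),\qquad H=R[x]/(B).$$
Thus $H$ is the equivariant cohomology of~$\Pn$. Let
$$\cR=R\big[x,\hb,\hb^{-1},\,B(x+r\hb)^{-1}:r\in\Z^+\big].$$
Expansion at $\hb=\infty$ embeds $\cR$ in $R[x]((\hb^{-1}))$.
Hence $[\cR]_+=R[x,\hb]$, and every element of~$\cR$ has an image in $H((\hb^{-1}))$.
From now on,
$$\bS f=\frac{A(x,\hb)}{B(x+\hb)}f(x+\hb,\hb),\qquad \bT f=[\bS f]_-\,.$$
These operators preserve~$\cR$. We extend them linearly over~$q$ and set
$$\bI=(1-q\bS)^{-1},\qquad \bG=(1-q\bT)^{-1},\qquad \bP f=\big[(1-q\bS)\bG f\big]_+\,.$$
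The equivariant hypergeometric series of~\cite{CZ} is $\cY=\bI(1)$.\\

\noindent
For $m\ge1$ and $f_1,\ldots,f_m\in R[x,\hb]$, define
$$\cZ(f_1,\ldots,f_m)=\de_{m,1}f_1+\sum_dq^d\,\ev_{1*}\bigg[\frac{e(\V^{(d)})}{\hb-\psi_1}
\prod_{j=1}^mf_j(\ev_{j+1}^*x,-\psi_{j+1})\bigg]\in H((\hb^{-1}))[[q]].$$
The pushforward is from $\ov Q_{0,m+1}(\Pn,d)$, and empty moduli spaces are omitted.
In particular, $\cZ(1)$ is the equivariant version of~$Z_{n;\a}$.
Define $\cZ^{\GW}$ in the same way using stable maps, now also for $m=0$.

Let $\m$ be the ideal generated by $q$ and by finitely many auxiliary formal variables~$t_j$.
We call an element of $R[x,\hb][[q,t]]$ \emph{polynomial}, and \emph{small} if it vanishes modulo~$\m$.
For a small polynomial~$\t$, let
$$\cK(\t)=\sum_{m\ge1}\frac{\cZ(\t,\ldots,\t)}{m!},\qquad
\cK^{\GW}(\t)=\sum_{m\ge0}\frac{\cZ^{\GW}(\t,\ldots,\t)}{m!}.$$

\noindent
For $k\ge2$, let
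$$\bC_k(g_1,\ldots,g_k)=\int_{\ov{\mathcal M}_{0,k+1}}\frac{\prod_ig_i(x,-\psi_{i+1})}{\hb-\psi_1}.$$
This map is $R[x]$-multilinear, and
$$\bC_k(\hb^{b_1},\ldots,\hb^{b_k})=(-1)^{b_1+\ldots+b_k}\binom{k-2}{b_0,b_1,\ldots,b_k}\hb^{-b_0-1},
\qquad b_0=k-2-\sum_{i\ge1}b_i,$$
with value~0 if $b_0<0$.
Let $\mathrm{Tr}_m$ be the finite set of rooted trees with leaves labeled by $1,\ldots,m$, in which every other
vertex has at least two children. If $\Ga$ is the single leaf~$j$, let $w(\Ga)=f_j$.
If the children of the root of~$\Ga$ carry the subtrees $\Ga_1,\ldots,\Ga_k$, let
$$w(\Ga)=\bC_k\big(\bP w(\Ga_1),\ldots,\bP w(\Ga_k)\big).$$

\begin{thm}\label{equiv_thm}
Let $n$ and $\a$ be arbitrary.
\begin{enumerate}
\item[(1)] For all $m\ge1$ and $f_1,\ldots,f_m\in R[x,\hb]$,
$$\cZ(f_1,\ldots,f_m)=\sum_{\Ga\in\mathrm{Tr}_m}\bG\,w(\Ga)\in H((\hb^{-1}))[[q]].$$
\item[(2)] For each small polynomial~$\t$, there is a unique $J\in\cR[[q,t]]$, equal to~$1$ modulo~$\m$, such that
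$[\hb J]_+=\hb+\t$ and $\hb\log(J-q\bS J)$ is polynomial.
The image of $\hb J$ is $\hb+\cK^{\GW}(\t)$.
\end{enumerate}
\end{thm}

\noindent
For example, $\cZ(f)=\bG f$ and $\cZ(f_1,f_2)=\bG\big(\hb^{-1}(\bP f_1\cdot\bP f_2)|_{\hb=0}\big)$.
Theorem~\ref{main_thm} is the case $f=1$, $\al_k=0$ of the first identity.
For $\t=0$, the conditions in~(2) are equivalent to~\eqref{GW_e}, because
$$\log(J-q\bS J)=\log J+\log(1-q\bS J/J).$$
Since $Z^{\GW}_{n;\a}=1+\cK^{\GW}(0)/\hb$ by the string relation, Theorem~\ref{GW_thm} follows as well.\\

\noindent
For complex values of the weights and $\rho>\max|\al_k|$, let
$$\La(\rho)=\frac{|\a^{\a}|\,\rho^{|\a|}}{\prod_k(\rho-|\al_k|)},\qquad
q_c=\sup_{\rho}\La(\rho)^{-1}.$$

\begin{thm}\label{conv_thm}
Let $n$ and $\a$ be arbitrary and $\al_1,\ldots,\al_n\in\C$.
\begin{enumerate}
\item[(1)] If $|x|\le\rho$ and $|\hb|\ge2\rho$, then $|\bT^d(1)|\le\La(\rho)^d$ for all~$d$.
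\item[(2)] For all $f_1,\ldots,f_m$, the coefficient of each power of~$\hb$ in $\cZ(f_1,\ldots,f_m)$
converges for $|q|<q_c$.
\item[(3)] If $\ka>0$ and all $\al_k$ are real and positive, the coefficient of $\hb^{-1}$ in~$\cZ(1)$
has radius of convergence exactly~$q_c$.
\end{enumerate}
\end{thm}

\noindent
In case~(3), $\cY$ diverges, since the ratio of its consecutive coefficients grows like~$d^{\ka}$.
The equation
\begin{equation}\label{crit_e}
B(y)=q\,\a^{\a}y^{|\a|}
\end{equation}
describes the critical points of the mirror; the series $L_{n;\a}(\al_i,q)$ of~\cite{CZ} are $n$ of its roots.
It acquires a double root at the point $q=\pm q_c$, with the sign of~$\a^{\a}$.
If all weights equal $\al>0$, then
$$q_c=\frac{n^n\ka^{\ka}}{|\a^{\a}|\,|\a|^{|\a|}\,\al^{\ka}}\,.$$

\section{Algebraic observations}
\label{alg_sec}

\noindent
In this section, we solve the factorization problem for the operator~$\bI$.
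Nothing here depends on the particular form of the polynomial~$A$.

\begin{lmm}\label{G_lmm}
For $w\in\cR[[q,t]]$, the series $K=\bG w$ is the unique solution of
$$[K]_+=[w]_+,\qquad\big[(1-q\bS)K\big]_-=[w]_-\,.$$
\end{lmm}

\begin{proof}
These are the two components of the equation $K=w+q\bT K$.
\end{proof}

\begin{lmm}\label{phi_lmm}
For each small polynomial~$\t$, there is a unique small polynomial~$\phi$ with
$[\hb\,\bI(e^{\phi/\hb})]_+=\hb+\t$.
\end{lmm}

\begin{proof}
The left-hand side is $[\hb\cY]_++\phi$ plus terms that are at least quadratic in~$\phi$, or are linear
in~$\phi$ and divisible by~$q$. We can therefore solve for $\phi$, uniquely, modulo successive powers of~$\m$.
\end{proof}

\noindent
For a small polynomial~$\s$, let $\bC(\s)=\sum_{k\ge2}\bC_k(\s,\ldots,\s)/k!$.
We use the standard description of the genus~0 theory of a point~\cite{Gi1}:
if $\phi$ is a small polynomial, then
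\begin{equation}\label{pt_e}
\hb\,e^{\phi/\hb}=\hb+\s+\bC(\s),\qquad\text{where}\quad \s=[\hb e^{\phi/\hb}]_+-\hb .
\end{equation}

\begin{lmm}\label{tree_lmm}
Let $\t=\sum_jt_jf_j$. Suppose $K=\hb\,\bI(e^{\phi/\hb})-\hb\cY$ satisfies $[K]_+=\t$.
Then the coefficient of $t_1\cdots t_m$ in~$K$ is $\sum_{\Ga\in\mathrm{Tr}_m}\bG\,w(\Ga)$.
\end{lmm}

\begin{proof}
By~\eqref{pt_e}, $(1-q\bS)K=\s+\bC(\s)$, and $\bC(\s)$ has no polynomial part.
By Lemma~\ref{G_lmm}, $K=\bG w$ with $w=\t+\bC(\s)$. Therefore $\s=\bP w$ and
$$w=\t+\bC(\bP w).$$
Since $\bC$ is at least quadratic, this equation forces $w=0$ at $t=0$.
It then expresses the coefficient of $t_1\cdots t_m$ in~$w$, for $m\ge2$, as a sum over the partitions of
$\{1,\ldots,m\}$ into at least two blocks. This is the recursion defining $\sum_{\Ga}w(\Ga)$.
\end{proof}

\noindent
The operators $\bG$ and $\bP$ do not commute with multiplication by~$\hb$.
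Let $\bF$ and $\bQ$ be the $\hb^{\pm1}$-linear operators that agree with $\bG$ and~$\bP$, respectively, on $R[x][[q]]$.
Then
$$\bQ=(1-q\bS)\bF,\qquad \bF=1+\sum_{j\ge1}\bF_j\hb^{-j},\qquad \bQ=\sum_{j\ge0}\bQ_j\hb^j,$$
where $\bF_j$ and $\bQ_j$ are operators on $R[x][[q]]$ and $\bQ_0\equiv1$ modulo~$q$.
For $h\in R[x]$, the function $\bS(Bh)=A\,h(x+\hb)$ is a polynomial. Thus
\begin{equation}\label{Bh_e}
\bF_1(Bh)=0,\qquad \bQ_0(Bh)=\big(B-qA(x,0)\big)h.
\end{equation}
In particular, $\bF_1=\sum_{d\ge1}q^d\bF_{1,d}$ acts on~$H[[q]]$.

\begin{lmm}\label{trace_lmm}
The trace of $\bF_{1,d}$ on~$H$ is
$$\tr\bF_{1,d}=\frac1{d^2}\cdot\frac1{2\pi i}\oint\bigg(\frac{A(y,0)}{B(y)}\bigg)^{d}dy,$$
where the contour encloses $\al_1,\ldots,\al_n$.
\end{lmm}

\begin{proof}
The operator $D=x+\hb\,q\,\partial_q$ commutes with~$q\bS$. Let $M=x+q\,\partial_q\bF_1$ and $f\in R[x]$.
Then $[D\bG f]_+=Mf$, and $(1-q\bS)D\bG f=D\bP f$ is polynomial.
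By Lemma~\ref{G_lmm}, $D\bG f=\bG Mf$, and so $D\bP f=\bP Mf$.
Setting $\hb=0$ gives $x\,\bQ_0=\bQ_0M$.

By~\eqref{Bh_e}, $\bQ_0$ induces an isomorphism
$$H[[q]]\longrightarrow R[x][[q]]\big/\big(B-qA(x,0)\big)$$
that takes $M$ to multiplication by~$x$.
Hence $\tr M$ is the sum of the $n$ roots of $B(y)-qA(y,0)$ that specialize to the~$\al_k$ at $q=0$:
$$\tr M=\sum_k\al_k-\frac1{2\pi i}\oint\log\bigg(1-q\frac{A(y,0)}{B(y)}\bigg)dy.$$
The claim follows by comparing the coefficients of~$q^d$.
\end{proof}

\section{Proof of Theorem~\ref{equiv_thm}}
\label{pf_sec}

\noindent
In this section, we identify the series of Section~\ref{alg_sec} with the geometric ones.
We first give the summand $\mathcal O(a_k)$ an additional equivariant weight~$\lambda_k$.
This replaces $a_kx$ by $a_kx+\lambda_k$ in~\eqref{A_e} and makes the twisted Poincar\'e pairing
nondegenerate over $\Q(\al,\lambda)$. Raising an index with this pairing turns the twisting class
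into~$e(\V^{(d)})$. All series in Theorem~\ref{equiv_thm} have coefficients polynomial in $\al$ and~$\lambda$,
so we may set $\lambda=0$ at the end.

Givental's cone~$\cL$ of the twisted theory consists of the series $\hb+\cK^{\GW}(\t)$.
A point of~$\cL$ is determined by its polynomial part.
Each tangent space~$T$ of~$\cL$ is a module over the polynomials in~$\hb$, and every element of~$\hb T$
that equals~$\hb$ modulo~$\m$ lies on~$\cL$; see \cite{CG,Gi1}.

\begin{prp}[{\cite[Theorem~3.3]{CK2}}]\label{CK_prp}
If $\phi$ and $\t$ are small polynomials that do not depend on~$\hb$, then the images of
$\hb\,\bI(e^{\phi/\hb})$ and of $\hb\cY+\cK(\t)$ lie on~$\cL$.
\end{prp}

\noindent
The cited theorem concerns GIT quotients with a torus action whose fixed points and one-dimensional orbits are
isolated, twisted by a convex bundle. We apply it to the total space of $\bigoplus_{a_k<0}\mathcal O(a_k)$,
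twisted by $\bigoplus_{a_k>0}\mathcal O(a_k)$. The two series are its generating functions for the
stability parameters $(0+,0+)$ and $(0+,1)$, up to the factor~$\hb$ and the Euler class of the convex bundle.
The first one is the big $I$-function, computed in \cite[Section~5]{CK2}.

\begin{lmm}\label{cone_lmm}
The conclusion of Proposition~\ref{CK_prp} holds for all small polynomials $\phi$ and~$\t$.
\end{lmm}

\noindent
The first claim is a form of Givental's reconstruction~\cite{Gi2}, and the second is the twisted form of the genus~0
wall-crossing formula of~\cite{Zh}. We derive both from Proposition~\ref{CK_prp}.

\begin{proof}
Let $\phi_0=\phi|_{\hb=0}$ and let $T$ be the tangent space at $\hb\,\bI(e^{\phi_0/\hb})$.
Differentiating with respect to~$\phi_0$ shows that $T$ contains $\bI(e^{\phi_0/\hb}p)$ for all $p\in R[x]$,
and hence for all polynomial~$p$. Taking $p=e^{(\phi-\phi_0)/\hb}$ gives the first claim.

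Let $\mu=[\hb\cY]_+-\hb$. The second claim says that
\begin{equation}\label{wall_e}
\hb\cY+\cK(\t)=\hb+\cK^{\GW}(\mu+\t).
\end{equation}
It holds for $\t=0$ by Proposition~\ref{CK_prp}.
The higher Taylor coefficients of the two sides form two systems of symmetric correlators with at least two points.
The first consists of the stable quotients invariants.
The second consists of the Gromov-Witten invariants with $k$ further insertions $\mu(x,-\psi)$,
divided by~$k!$ and summed over~$k$.
By Proposition~\ref{CK_prp}, they agree when only the first point carries $\psi$-classes.

On the stOn the stack of genus~0 prestable curves, $\psi_1+\psi_j$ is the divisor of curves with a node separating
the points $1$ and~$j$; compare~\cite{LP}. We pull this back to the two kinds of moduli spaces and
apply the splitting axiom. In both systems, moving one $\psi$-class from point~$j$ to point~1 changes the sign of a
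correlator, up to the same quadratic expression in correlators of smaller total $\psi$-degree.
Induction on the total $\psi$-degree now gives~\eqref{wall_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv_thm}]
The series $J\equiv1$ modulo~$\m$ for which $\phi=\hb\log(J-q\bS J)$ is polynomial are exactly the series
$\bI(e^{\phi/\hb})$ with $\phi$ a small polynomial.
Thus (2) follows from Lemmas~\ref{phi_lmm} and~\ref{cone_lmm}.

For~(1), let $\t=\sum_jt_jf_j$. By Lemma~\ref{phi_lmm}, there is a $\phi$ with
$[\hb\,\bI(e^{\phi/\hb})]_+=[\hb\cY]_++\t$.
By Lemma~\ref{cone_lmm}, the images of $\hb\,\bI(e^{\phi/\hb})$ and $\hb\cY+\cK(\t)$ both lie on~$\cL$.
They have the same polynomial part and so are equal.
It remains to take the coefficient of $t_1\cdots t_m$ and apply Lemma~\ref{tree_lmm}.
\end{proof}

\noindent
The same proof applies if $\Pn$ is replaced by a projective toric manifold or a Grassmannian $V/\!/G$.
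The twisting is then by a representation~$E$ corresponding to a sum of nef line bundles in the first case,
and to a sum of Schur functors of~$\mathcal S^*$ in the second.
Let $x=(x_1,\ldots,x_p)$ be the Chern roots for~$G$.
Let $C$ be the set of lattice points of the Mori cone in the toric case, and $(\Z^{\ge0})^p$ for the Grassmannian;
in the latter case $q^{\beta}$ stands for $q^{\beta_1+\ldots+\beta_p}$.
For $\beta\in C$ and an equivariant weight~$v$, define
$$\{v\}_{\beta}=\frac{\prod_{r\le v(\beta)}(v+r\hb)}{\prod_{r\le0}(v+r\hb)},\qquad
\bS^{\beta}f=\frac{\prod_{v\in E}\{v\}_{\beta}\prod_{v\text{ a root}}\{v\}_{\beta}}
{\prod_{v\in V}\{v\}_{\beta}}\,f(x+\beta\hb,\hb).$$
Then $\bS^{\beta}\bS^{\beta'}=\bS^{\beta+\beta'}$. The big $I$-function is $\bI(e^{\phi/\hb})$ with
$\bI=\sum_{\beta}q^{\beta}\bS^{\beta}$; see \cite{CK2,We}. If $\nu$ is the M\"obius function of the semigroup~$C$, then
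$$\bI=(1-\bU)^{-1},\qquad \bU=-\sum_{\beta\ne0}\nu(\beta)\,q^{\beta}\bS^{\beta}.$$
For a Grassmannian or a product of projective spaces, $\bU$ is the finite sum
$1-\prod_i(1-q^{e_i}\bS^{e_i})$, where the $e_i$ are the standard generators of~$C$.

We take $\cR$ to be the Weyl-invariant part of $\sum_{\beta}\bS^{\beta}R[x,\hb^{\pm1}]$; the coefficients of~$\bU$ preserve it.
Its elements have expansions at $\hb=\infty$ with polynomial coefficients, since the only possible denominator free of~$\hb$
is a single Vandermonde determinant, which cancels by symmetry.
Lemmas~\ref{G_lmm}--\ref{tree_lmm} use no other property of~$\cR$, and \cite[Theorem~3.3]{CK2} covers these targets.
Hence Theorem~\ref{equiv_thm}(1) holds for them, with $q\bS$ replaced by~$\bU$ and with no condition on the first Chern class.

\section{Positivity for stable quotients}
\label{pos_sec}

\noindent
In this section, we show that $\bT$ can be evaluated without subtraction, and deduce Corollary~\ref{comp_crl}.
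Multiplying both $A$ and $q$ by the sign of~$\a^{\a}$ does not change~$q\bS$.
We make this change for the rest of the paper.
With $u=x+\hb$, the polynomial $A$ is then a product of the forms $(|a_k|-r)x+ru$, and so
\begin{equation}\label{Apos_e}
A=\sum_{j=\ell^-}^{|\a|-\ell^+}A_j\,x^ju^{|\a|-j},\qquad A_j>0,\qquad\sum_jA_j=|\a^{\a}|.
\end{equation}

Let $\de_{r,k}=(x+r\hb-\al_k)^{-1}$ for $r\ge1$.
Denote by $\cP$ the set of nonnegative linear combinations of monomials in $\al_k$, $x$, $u$, and~$\de_{r,k}$.
Let $\cP_+$ be the part spanned by the monomials containing no~$\de$.
Let $\cP_-$ be the part spanned by the monomials containing no~$u$ and at least one~$\de$.
We write $f\succeq g$ if $f-g\in\cP$. Finally, let
$$\eta_j=(x-\al_1)\cdots(x-\al_j),\qquad 0\le j\le n-1.$$

\begin{prp}\label{pos_prp}
If $f\in\cP$, then $[f]_{\pm}\in\cP_{\pm}$.
If $f\in\cP_-$, $f=x^b$, or $f=\eta_j$, then $\bS f\in\cP$ and $\bT^df\in\cP_-$ for all $d\ge1$.
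\end{prp}

\begin{proof}
We have
\begin{equation}\label{split_e}
u\,\de_{r,k}=\frac1r+\frac{(r-1)x+\al_k}{r}\,\de_{r,k}.
\end{equation}
Each use of this identity lowers the power of~$u$ in a monomial. Hence $\cP=\cP_++\cP_-$.
Elements of $\cP_+$ are polynomials and elements of $\cP_-$ vanish at $\hb=\infty$, which gives the first claim.

The substitution $x\mapsto x+\hb$ takes $x$ to~$u$ and $\de_{r,k}$ to~$\de_{r+1,k}$.
Moreover, $A\in\cP$ and $\eta_j(u)/B(u)=\prod_{k>j}\de_{1,k}$.
So $\bS f\in\cP$ in each of the three cases, and the rest follows by induction.
\end{proof}

\noindent
We will use two consequences of~\eqref{split_e}:
\begin{equation}\label{ineq_e}
u\,\de_{r,k}\succeq\frac1r,\qquad u\,\de_{r,k}\succeq\frac{r-1}r\,x\,\de_{r,k}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{comp_crl}]
Set all $\al_k=0$ and write $\de_r$ for~$\de_{r,k}$.
By homogeneity, the coefficient of $\hb^{-1}$ in $\bG(1)$ has the form
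$$\tau=\sum_{d\ge1}c_d\,q^dx^{\ka d+1}.$$
Since $(1-q\bS)\bG(1)$ is polynomial, $J=\bG(1)$ satisfies the conditions of Theorem~\ref{equiv_thm}(2) with $\t=\tau$.
Thus $\hb Z_{n;\a}=\hb+\cK^{\GW}(\tau)$.
As $Z^{\GW}_{n;\a}$ has no $\hb^{-1}$-term, it equals $Z_{n;\a}$ if and only if $\tau\equiv0$ modulo~$x^n$.

If $\ell^+\ge n$, then $\bS(1)$ is a polynomial and $\tau=0$.
For $d\ge1$, the function $\bT^d(1)$ is divisible by~$x^{\ell^-}$, so $c_d=0$ unless $\ka d+1\ge\ell^-$.
This shows that the condition is necessary.

Conversely, suppose the condition holds, and let $d$ be the smallest positive integer with $\ka d+1\ge\ell^-$.
It also satisfies $\ka d+1\le n-1$; for $\ka<0$ this is because $d=1$ is the only possibility.
It suffices to show that $c_d>0$. If $d=1$, then $c_1=A_{\ka+1}$ by~\eqref{Apos_e}.
This is positive because $\ell^-\le\ka+1\le|\a|-\ell^+$.

Let $d>1$, so that $\ka>0$. The leading term of $\bS^e(1)$ at $\hb=\infty$, for $e\ge1$, is a positive multiple of
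$x^{\ell^-}\hb^{\ka e-\ell^-}$. Hence $\bT^{d-1}(1)=\bS^{d-1}(1)$, and this function vanishes at infinity
to order exactly $m=\ell^--\ka(d-1)\ge2$.
By Proposition~\ref{pos_prp}, it contains some monomial $x^{\ell^-}\de_{r_1}\cdots\de_{r_m}$ with a positive coefficient.
The term $j=\ell^-$ of~\eqref{Apos_e} gives
$$\bS\big(x^{\ell^-}\de_{r_1}\cdots\de_{r_m}\big)\succeq A_{\ell^-}\,x^{\ell^-}u^{\ka}\,\de_{r_1+1}\cdots\de_{r_m+1}.$$
We have $\ka\ge m-1$. We cancel $m-1$ of the $\de$'s by the first inequality in~\eqref{ineq_e},
and replace the remaining factors $u$ by~$x$ using the second.
So $\bT^d(1)$ differs from a positive multiple of $x^{\ka d+1}\de_{r_m+1}$ by an element of~$\cP_-$, and $c_d>0$.
\end{proof}

\section{Convergence for stable quotients}
\label{conv_sec}

\noindent
In this section, we prove Theorem~\ref{conv_thm}.
The upper bounds come from evaluating positive functions at $\hb=0$, where the shift acts trivially.
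The lower bound comes from Lemma~\ref{trace_lmm}.

For $f\in\cP$, let $\|f\|_{\rho}\ge0$ be its value at $x=\rho$ and $\hb=0$, with each $\al_k$ replaced by~$|\al_k|$.
If $f\in\cP_-$ or $f=x^b$, then Proposition~\ref{pos_prp} and~\eqref{Apos_e} give
$$\|\bT f\|_{\rho}+\big\|[\bS f]_+\big\|_{\rho}=\|\bS f\|_{\rho}=\La(\rho)\|f\|_{\rho}.$$
We have $\bP x^b=x^b-\sum_{d\ge1}q^dp_d$, where $p_d=[\bS\bT^{d-1}x^b]_+\in\cP_+$. By induction and telescoping,
\begin{equation}\label{mass_e}
\|\bT^dx^b\|_{\rho}\le\La(\rho)^d\rho^b,\qquad\sum_{d\ge1}\La(\rho)^{-d}\|p_d\|_{\rho}\le\rho^b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{conv_thm}(1)]
If $|x|\le\rho$ and $|\hb|\ge2\rho$, then $|x+r\hb-\al_k|\ge\rho-|\al_k|$.
Thus $|f|\le\|f\|_{\rho}$ for all $f\in\cP_-$, and \eqref{mass_e} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv_thm}(2)]
Call a pair $(\theta,\rho)$ admissible if $\theta>0$, $\rho>\max|\al_k|$, and $\theta\La(\rho)<1$; this is an open condition.
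For $g=\sum g_{d,b}\,q^dx^b\in\C[x][[q]]$, let $|g|_{\theta,\rho}=\sum|g_{d,b}|\theta^d\rho^b$.
Let $\cA$ be the algebra of series for which this is finite for all admissible pairs.
The image of $x^b$ in $\C[x]/(B)$ is $O(\rho^b)$. Hence the image of any element of~$\cA$ converges for $|q|<q_c$.

We claim that $\bF_j$, $\bQ_j$, and $\bQ_0^{-1}$ preserve~$\cA$.
Expand $\de_{r,k}$ in $x$ and~$\hb^{-1}$, take absolute values of the coefficients, and set $x=\rho$, $\hb=2\rho$.
The result is at most $(\rho-|\al_k|)^{-1}$. So the first inequality in~\eqref{mass_e} gives
$$|\bF_jg|_{\theta,\rho}\le\frac{(2\rho)^j}{1-\theta\La(\rho)}\,|g|_{\theta,\rho}.$$
The second inequality in~\eqref{mass_e} gives
$$|(1-\bQ_0)g|_{\theta,\rho}\le\theta\La(\rho)\,|g|_{\theta,\rho},\qquad
|\bQ_jg|_{\theta,\rho}\le(\rho'-\rho)^{-j}|g|_{\theta,\rho'}\quad(j\ge1),$$
whenever $\rho'>\rho$ and $(\theta,\rho')$ is also admissible.
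For the last bound we use $\binom kj\rho^{k-j}\le(\rho'-\rho)^{-j}\rho'^{\,k}$ on each factor~$u^k$.
Since $\theta\La(\rho)<1$, the claim follows.

Next we apply Lemma~\ref{G_lmm} in two cases.
If $w\in\cA[\hb]$, then $\bG w=\bF v$, where $v$ is a polynomial in~$\hb$ with $[\bF v]_+=w$.
If $w\in\hb^{-1}\cA[\hb^{-1}]$, then $\bG w=\bF v$, where $v$ has only negative powers of~$\hb$ and $[\bQ v]_-=w$.
Each condition is a finite triangular system for the coefficients of~$v$, with diagonal entries $1$ and~$\bQ_0$, respectively.
Hence $v\in\cA[\hb^{\pm1}]$ in both cases.
It follows that all $\hb$-coefficients of $\bG w$ and of $\bP w=[\bQ v]_+$ lie in~$\cA$.

The operation $\bC_k$ involves only products of finitely many $\hb$-coefficients of its arguments.
By induction on~$\Ga$, every $w(\Ga)$ therefore falls under one of the two cases.
The result now follows from Theorem~\ref{equiv_thm}(1).
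\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv_thm}(3)]
The $\al_k$ are now positive numbers, and we allow real coefficients in~$\cP$.
The function $\log\La$ has positive second derivative with respect to $\log\rho$.
Since $\ka>0$, it tends to infinity at both ends of its domain.
So $\La$ has a nondegenerate minimum $\La(\rho_c)=1/q_c$.
On the circle $|y|=\rho_c$, the modulus of $A(y,0)/B(y)$ attains its maximum only at $y=\rho_c$.
By Lemma~\ref{trace_lmm} and the saddle point method,
\begin{equation}\label{saddle_e}
\tr\bF_{1,d}\sim c\,d^{-5/2}q_c^{-d}\qquad\text{for some}\quad c>0.
\end{equation}
It remains to bound $\bF_{1,d}(1)$ from below in terms of this trace.

Define the excess of a monomial to be its number of factors $x$ and~$u$ minus its number of factors~$\de$.
The operator $\bS$ takes a monomial in~$\cP_-$ to a positive combination of monomials whose excess is larger by~$\ka$.
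Each of these contains some $\de_{r,k}$ with $r\ge2$.
By the second inequality in~\eqref{ineq_e}, it dominates a positive multiple of a monomial in~$\cP_-$ of the same excess.
Also $\bT(1)\ne0$, because $A$ does not vanish identically on the line $u=\al_1$.
As $\ka>0$, there is an $e\ge1$ such that $\bT^e(1)$ contains a monomial
$x^{b+m}\de_{r_1,k_1}\cdots\de_{r_m,k_m}$ with $b\ge n-1$ and a positive coefficient.
By the first inequality in~\eqref{ineq_e}, $\bS\bT^e(1)\succeq c'\,\bS(x^b)$ for some $c'>0$.
Proposition~\ref{pos_prp} then gives
\begin{equation}\label{dom_e}
\bT^{e+d}(1)-c'\,\bT^d(x^b)\in\cP_-\qquad\text{for all}\quad d\ge1.
\end{equation}

The classes $\eta_0,\ldots,\eta_{n-1}$ form a basis modulo~$B$.
The $\eta_j$-coordinate of~$x^i$ is the complete symmetric polynomial $h_{i-j}(\al_1,\ldots,\al_{j+1})$.
It is nonnegative, and it is positive if $i\ge n-1$.
The coefficient of $\hb^{-1}$ in an element of~$\cP_-$ is a nonnegative combination of powers of~$x$,
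and so has nonnegative coordinates.
By Proposition~\ref{pos_prp}, the matrix of $\bF_{1,d}$ in this basis therefore has nonnegative entries.

All coordinates of $x^b$ are positive. So \eqref{dom_e} shows that the sum of the coordinates of $\bF_{1,e+d}(1)$ is at least
$c''\tr\bF_{1,d}$, with $c''>0$ independent of~$d$.
By~\eqref{saddle_e}, the coefficient $\bF_1(1)$ of $\hb^{-1}$ in~$\cZ(1)$ has radius of convergence at most~$q_c$.
Together with part~(2), this completes the proof.
\end{proof}

\end{document}
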